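\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\EOP}{\Box}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Short Proof of the Tripartite Corr\'adi-Hajnal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a tripartite graph has classes of size $N$ and that every
vertex has at least $(2/3)N$ neighbors in both classes other than its
own.  Magyar and Martin proved that, for large $N$, such a graph
contains $N$ vertex-disjoint triangles, with a single exception when
$N$ is an odd multiple of $3$.  We give a short proof whose only
outside tool is Hall's theorem.  It is valid for every $N$.
\end{abstract}

\section{Introduction}
\label{sINTRO}

Many results of extremal graph theory say that a large minimum degree
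forces a given spanning subgraph.  For disjoint cliques the threshold
is known exactly.  Corr\'adi and Hajnal~\cite{CH} found it for
triangles, and Hajnal and Szemer\'edi found it in general.
\begin{theorem}[Hajnal-Szemer\'edi~\cite{HS}]
A graph on $kN$ vertices with minimum degree at least $(k-1)N$ contains
$N$ vertex-disjoint copies of $K_k$.
\end{theorem}
Short proofs are due to Kierstead and Kostochka~\cite{KK} and to
DeBiasio~\cite{DeB}.

We say that a tripartite graph satisfies the {\bf degree condition} if
its three classes have the same size $N$ and every vertex has at least
$(2/3)N$ neighbors in both classes other than its own.  It can be {\bf
covered with triangles} if it contains $N$ vertex-disjoint triangles.
Fischer~\cite{F} conjectured that the first property implies the
second.  A graph $\Gamma_3(N/3)$ of Catlin~\cite{C}, defined in
Section~\ref{sDEFS}, is an exception, and it is the only one.
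\begin{theorem}
Let $N\geq 1$ and let $G$ be a tripartite graph on $3N$ vertices that
satisfies the degree condition.  Then either $G$ can be covered with
triangles, or $N/3$ is an odd integer and $G\cong\Gamma_3(N/3)$.
\label{tMAIN}
\end{theorem}

Magyar and Martin~\cite{MM} proved Theorem~\ref{tMAIN} for sufficiently
large $N$.  They used the Regularity and Blow-up Lemmas, an
almost-covering lemma, and a separate analysis of nearly extremal
graphs.  Han and Zhao~\cite{HZ} replaced the Regularity and Blow-up
Lemmas by the absorbing method, while quoting the other two ingredients
from~\cite{MM}.  Keevash and Mycroft~\cite{KM} extended the theorem to
cliques of any size by means of their theory of hypergraph matchings,
and Lo and Markstr\"om~\cite{LM} obtained an asymptotic version from
fractional matchings and absorption.  All of these proofs need $N$ to be
large.  Johansson~\cite{J} found a cover for every $N$ under the
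stronger degree bound $(2/3)N+\sqrt{N}$.

The proof given here consists of exact counting and Hall's theorem.  It
has no random choices, no hierarchy of constants and no stability
analysis, and it treats all residues of $N$ modulo $3$ together.  It
also solves the problem, raised in~\cite[Section 5]{MM}, of removing the
assumption that $N$ is large.

There are two steps.  Theorem~\ref{tFLEX} in Section~\ref{sFLEX} shows
that an edge-maximal graph with no cover has a matching of $N-1$ edges
between two classes that can be completed to triangles while avoiding
any prescribed vertex of the third class.  Theorem~\ref{tRIGID} in
Section~\ref{sRIGID} shows that such a matching leads to a cover unless
the graph is $\Gamma_3(N/3)$.  Section~\ref{sMAIN} puts the two
together.

Several of our devices are standard.  Passing to an extremal
counterexample and shifting vertices along the paths of an auxiliary
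digraph are familiar from proofs of the Hajnal-Szemer\'edi theorem, such
as~\cite{KK}.  Single exchanges of the same kind are used in~\cite{MM},
and chains of them in~\cite{LZ}.  The use of strong components to study
a bipartite matching goes back to Dulmage and Mendelsohn~\cite{DM}.  The
inequality in Proposition~\ref{pTIGHT} is Lov\'asz's forest condition
for set systems~\cite{L}, and the rest of that proposition is the usual
uncrossing argument.

\subsection{The K\"onig-Hall Condition}

Throughout, $G=(A,B,C;E)$ satisfies the degree condition and $t=N/3$.
We do not assume that $t$ is an integer.  We write $x\sim y$ for
adjacency and $+$ for disjoint union.  A vertex {\bf misses} the
vertices of the other classes to which it is not adjacent.  So it misses
at most $t$ vertices in each of them, and two vertices from different
classes have at least $t$ common neighbors in the third.

A {\bf matching} always consists of edges between $B$ and $C$, and it is
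{\bf perfect} if it has $N$ edges.  When such an edge is written as a
pair, its end in $B$ comes first.  A vertex of $A$ {\bf fits} such an
edge $e$ if it is adjacent to both ends, and $L(e)$ is the set of
vertices that fit $e$.  The degree condition gives
\begin{gather}
   |L(e)|\geq t \mbox{ for every edge $e$ between $B$ and $C$,}
   \label{eLIST} \\
   \mbox{every vertex of $A$ fits at least $t$ edges of any perfect
   matching.} \label{eFIT}
\end{gather}
A matching $M$ {\bf extends to} a set $X\subseteq A$ if there is a
bijection $\phi:M\to X$ with $\phi(e)\in L(e)$ for all $e\in M$.  An
edge $e$ is {\bf confined} to $W\subseteq A$ if $L(e)\subseteq W$.
Hall's theorem on distinct representatives, applied to the sets $L(e)$,
reads as follows.
\begin{lemma}[Hall~\cite{H}]
If a perfect matching does not extend to $A$, then there is a nonempty
set $W\subseteq A$ to which at least $|W|+1$ of its edges are confined.
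\label{lHALL}
\end{lemma}

\subsection{Further Definitions}
\label{sDEFS}

A matching is {\bf flexible} if it has $N-1$ edges and extends to
$A\setminus\{a\}$ for every $a\in A$.

For an integer $t\geq 1$, the graph $\Gamma_3(t)$ has classes
$A_0+A_1+A_2$, $B_0+B_1+B_2$ and $C_0+C_1+C_2$, where all nine sets have
size $t$.  The subscript is the {\bf type} of a vertex.  Two vertices
from different classes are adjacent unless both have type $0$, or one
has type $1$ and the other type $2$.  Every vertex has exactly $2t$
neighbors in both classes other than its own.

\subsection{An Easy Result}

We recall why the exception in Theorem~\ref{tMAIN} is needed.
\begin{proposition}[Catlin~\cite{C}]
If $t$ is odd, then $\Gamma_3(t)$ cannot be covered with triangles.
\end{proposition}

\noindent{\bf Proof.}  The $3t$ vertices of type $0$ are independent, so
each of the $3t$ triangles of a cover would contain exactly one of them.
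The other two vertices of each triangle would have equal types.  This
would divide the $3t$ vertices of type $1$ into pairs. $\EOP$

\subsection{A Useful Proposition}

Given a flexible matching $M$, let $m(W)$ be the number of edges of $M$
confined to $W$.  A set $W\subseteq A$ is {\bf tight} if $m(W)=|W|-1$.
\begin{proposition}
Every nonempty $W\subseteq A$ satisfies $m(W)\leq|W|-1$.  If two tight
sets intersect, then their union and their intersection are tight.  A
tight set has either one vertex or at least $t$ vertices.
\label{pTIGHT}
\end{proposition}

\noindent{\bf Proof.}  Take $a\in W$ and extend $M$ to
$A\setminus\{a\}$.  The edges confined to $W$ receive distinct vertices
of $W\setminus\{a\}$, which proves the inequality.  If $W$ and $W'$ are
tight and intersect, then
\[ m(W\cup W')+m(W\cap W')\geq m(W)+m(W')
   =(|W\cup W'|-1)+(|W\cap W'|-1) , \]
so both terms on the left attain their upper bounds.  Finally, some edge
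is confined to any tight set with more than one vertex, and
(\ref{eLIST}) applies. $\EOP$

\section{The Flexible Matching Theorem}
\label{sFLEX}
\subsection{Statement of the Theorem}

Theorem~\ref{tFLEX} applies to a graph that is one edge short of having
a cover.
\begin{theorem}
Let $G$ satisfy the degree condition.  Suppose that $G$ cannot be
covered with triangles, but can be covered after one new edge is added
between $A$ and $B$.  Then $G$ has a flexible matching.
\label{tFLEX}
\end{theorem}

\subsection{Proof of the Theorem}

Let the triangles of the cover be $a_ib_ic_i$ for $0\leq i\leq N-1$,
where $a_0b_0$ is the new edge.  Adjacency always refers to $G$, so
$a_0\not\sim b_0$.  Define a digraph on the indices $0,\ldots,N-1$, with
loops allowed, by
\[ r\to s \quad\mbox{if and only if}\quad a_r \mbox{ fits } b_sc_s . \]
By (\ref{eLIST}) and (\ref{eFIT}), every index has at least $t$
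in-neighbors and at least $t$ out-neighbors.  Paths are directed and may
consist of one index, so each index is reachable from itself.

To {\bf shift} along a path from $p$ to $q$ is to take the triangle
$a_rb_sc_s$ for each of its arcs $r\to s$.  These triangles cover the
vertices whose indices lie on the path, except for $b_p$, $c_p$ and
$a_q$.  In the constructions below, every nonzero index $k$ that is not
otherwise involved keeps its triangle $a_kb_kc_k$.

Shifting around a cycle through $0$ would cover $G$, so $0$ lies on no
cycle or loop.  Call a strong component a {\bf source} if no arc enters
it and a {\bf sink} if no arc leaves it.  The component $\{0\}$ is
neither.  Choose a source $S$ from which $0$ is reachable and a sink $T$
that is reachable from $0$.  Then $T$ is not a source, so $S\neq T$.
Every source or sink has at least $t$ indices, and there are only $3t-1$
nonzero indices.  Hence $S$ is the only source, and
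\begin{equation}
   \mbox{every index is reachable from every index of $S$.}
   \label{eREACH}
\end{equation}

The following lemma supplies the one new edge of our matching.
\begin{lemma}[Exchange Lemma]
There are an index $i\in S$, an edge $e\in\{b_ic_0,b_0c_i\}$ of $G$, and
an index $p$ reachable from $0$, such that $a_p$ fits $e$.
\label{lEXCHANGE}
\end{lemma}

The in-neighbors of $0$ and of $i$ lie among the at most $2t-1$ indices
outside $T\cup\{0\}$.  So $0$ and $i$ have a common in-neighbor $q$.
Then $q\in S$, and $a_q$ fits $e$ because it is adjacent to $b_0$,
$c_0$, $b_i$ and $c_i$.  We claim that
\[ M=\{e\}\cup\{b_sc_s : s\neq 0,i\} \]
is flexible.  Let $k$ be any index.

If $k$ is reachable from $0$, shift along a path from $0$ to $k$ and
along a path from $i$ to $q$ within $S$.  The paths are disjoint because
no arc enters $S$.  Assign $a_q$ to $e$.

If $k$ is not reachable from $0$, shift along a path from $0$ to $p$ and
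along a path from $i$ to $k$, which exists by (\ref{eREACH}).  The paths
are disjoint because a common index would make $k$ reachable from $0$.
Assign $a_p$ to $e$.

In both cases we have extended $M$ to $A\setminus\{a_k\}$. $\EOP$

\subsection{Proof of the Exchange Lemma (Lemma~\ref{lEXCHANGE})}

Since $b_0$ misses $a_0$, it misses at most $t-1$ other vertices of $A$.
So there is a $j\in T$ with $a_j\sim b_0$.  There is no arc from $j$ to
$0$, so $a_j\not\sim c_0$.  Let
\[ I=\{i : b_i\sim a_0 \mbox{ and } b_i\sim c_0\}, \qquad
   J=\{i : c_i\sim a_j \mbox{ and } c_i\sim b_0\} . \]
Each of these sets has at least $t$ elements, and neither contains $0$.
If there is an $i\in I\cap S$, take $e=b_ic_0$ and $p=0$.  If there is
an $i\in J\cap S$, take $e=b_0c_i$ and $p=j$.

Otherwise $I$ and $J$ lie in the set $R$ of nonzero indices outside $S$.
As $|R|\leq 2t-1$, there is an $i\in I\cap J$, and both $a_0b_ic_0$ and
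$a_jb_0c_i$ are triangles.  We show that $G$ can then be covered, which
is a contradiction.

If $i\to 0$, then $a_i\sim b_0$, and the triangles $a_0b_ic_0$ and
$a_ib_0c_i$ complete a cover.  If not, then all out-neighbors of $i$ lie
in $R$.  There are at least $t$ of them and $T\subseteq R$, so one of
them is in $T$.  Hence there is a path from $i$ to $j$ that avoids $0$.
Shift along it, and complete the cover with $a_0b_ic_0$ and $a_jb_0c_i$.
$\EOP$

\section{The Rigidity Theorem}
\label{sRIGID}
\subsection{Statement of the Theorem}

In the absence of a cover, one flexible matching determines the whole
graph.
\begin{theorem}
Let $G$ satisfy the degree condition.  If $G$ has a flexible matching
but cannot be covered with triangles, then $t$ is an odd integer and
$G\cong\Gamma_3(t)$.
\label{tRIGID}
\end{theorem}

\subsection{Proof of the Theorem}

Let $M$ be any flexible matching, and let $b\in B$ and $c\in C$ be the
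vertices it leaves unmatched.  Then $b\not\sim c$, since otherwise we
could choose $a\in L(bc)$ and extend $M$ to $A\setminus\{a\}$.  Let
\[ Q=\{yz\in M : b\sim z \mbox{ and } y\sim c\} . \]
Each of $b$ and $c$ misses at most $t-1$ matched vertices of $B\cup C$,
so
\begin{equation}
   |Q|\geq (3t-1)-2(t-1)=t+1 . \label{eQ}
\end{equation}

\begin{lemma}[Partition Lemma]
There are partitions $A=A_0+A_1+A_2$, $M=Q+M_1+M_2$ and $Q=Q_1+Q_2$,
with $|A_0|=|A_1|=|A_2|=t$ and $|M_1|=|M_2|=t-1$, such that for $i=1,2$:
\begin{enumerate}
   \item[(i)] $b$ and $c$ miss every vertex of $A_0$;
   \item[(ii)] both ends of each edge of $Q_i$ miss every vertex of
   $A_{3-i}$;
   \item[(iii)] $L(e)=A_i$ for each $e\in M_i$.
\end{enumerate}
\label{lPART}
\end{lemma}

In particular, $t$ is an integer, and $b$ and $c$ are adjacent to all of
$A_1\cup A_2$.  Since $M$ was arbitrary, we have shown:
\begin{equation}
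   \parbox{0.8\textwidth}{The two vertices left unmatched by any
   flexible matching are nonadjacent and have the same neighbors in
   $A$.}
   \label{eTWINS}
\end{equation}

Now fix $M$.  Give the vertices of $A_i$ type $i$.  Give a vertex of
$B\cup C$ type $0$, $1$ or $2$ if the set it misses in $A$ is $A_0$,
$A_2$ or $A_1$, respectively.  Thus $b$ and $c$ have type $0$, and the
edges of $Q_i$ have both ends of type $i$.

Each of the $2t-2$ edges $yz\in M_1\cup M_2$ satisfies $b\not\sim z$ or
$y\not\sim c$.  Either alternative occurs at most $t-1$ times, so each
edge satisfies exactly one.  Let $yz\in M_i$ and suppose, by symmetry,
that $b\sim z$.  Then $L(bz)\supseteq A_i=L(yz)$, so replacing $yz$ by
$bz$ keeps the matching flexible.  This leaves $y$ and $c$ unmatched, so
$y$ has type $0$ by (\ref{eTWINS}).  Since $L(yz)=A_i$, it follows that
$z$ has type $i$.  Therefore each edge of $M_i$ has one end of type $i$
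and one of type $0$, and the latter can be replaced by $b$ or $c$
without losing any vertex that fits the edge.

Every vertex now has a type.  Let $B_i$ and $C_i$ be the sets of
vertices of type $i$ in $B$ and $C$.  Each of these six sets is missed
entirely by some vertex of $A$, so each has size at most $t$, and hence
exactly $t$.  Counting $B_i\cup C_i$ for $i=1,2$ gives
$2t=2|Q_i|+(t-1)$.  So $t$ is odd and $|Q_1|=|Q_2|=(t+1)/2$.

Any two vertices $y\in B_0$ and $z\in C_0$ can be left unmatched
together by making at most two of the replacements above, because no
edge of $M$ contains both.  By (\ref{eTWINS}), $y\not\sim z$.  Thus the
vertices of type $0$ are independent.  By the degree condition, each of
them is adjacent to all vertices of types $1$ and $2$ in the other
classes.

Finally, suppose that an edge $h$ between $B$ and $C$ has one end of
type $1$ and one of type $2$.  Delete one edge from $Q_1$ and one from
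$Q_2$ so that the remaining $t-1$ edges of $Q$ are disjoint from $h$.
Together with $h$ they form a matching, and it extends to $A_0$.  This
leaves $2t$ vertices of nonzero type in $B\cup C$, with $t$ in each
class and $t$ of each type.  Give each one of type $i$ its own vertex of
$A_i$.  Also give it its own vertex of $C_0$ if it lies in $B$, or of
$B_0$ if it lies in $C$.  The resulting triangles complete a cover, so
there is no such edge $h$.

We have shown that $G$ is a spanning subgraph of $\Gamma_3(t)$.  By the
degree condition, the two graphs are equal. $\EOP$

\subsection{Proof of the Partition Lemma (Lemma~\ref{lPART})}

Let $U$ be the set of vertices of $A$ that miss both $b$ and $c$, so
that $|U|\leq t$.  A vertex of $U$ misses at most $t-1$ matched vertices
in each of $B$ and $C$.  Hence
\begin{equation}
   \mbox{every vertex of $U$ fits at least $t+1$ edges of $M$.}
   \label{eU}
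\end{equation}
If a tight set $W$ omits that vertex, then none of these edges is
confined to $W$, and $(|W|-1)+(t+1)\leq 3t-1$.  Thus
\begin{equation}
   \mbox{every tight set $W$ with $U\not\subseteq W$ has $|W|\leq 2t-1$.}
   \label{eSMALL}
\end{equation}

For each $e=yz\in Q$ we have a perfect matching
$M(e)=(M\setminus\{e\})\cup\{bz,yc\}$.  It does not extend to $A$, and
the obstruction is a tight set.
\begin{proposition}
There are tight sets $W_e$, one for each $e=yz\in Q$, such that:
\begin{enumerate}
   \item[(a)] $bz$ and $yc$ are confined to $W_e$;
   \item[(b)] $L(e)\setminus W_e$ is a nonempty subset of $U$;
   \item[(c)] $t\leq|W_e|\leq 2t-1$, and $L(e)$ intersects $W_e$;
   \item[(d)] the sets $W_e$ together cover $A\setminus U$.
\end{enumerate}
\label{pW}
\end{proposition}

\begin{proposition}
Two of the sets $W_e$ are disjoint.
\label{pDISJOINT}
\end{proposition}

Let $A_1=W_e$ and $A_2=W_f$ be disjoint, and let
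$A_0=A\setminus(A_1\cup A_2)$.  For $i=1,2$, let $M_i$ consist of the
edges of $M$ confined to $A_i$, and let $M_0=M\setminus(M_1\cup M_2)$.
By (b) and (c), both $e$ and $f$ are in $M_0$.  If $U$ were contained in
$A_1\cup A_2$, then by (b) both would be confined to $A_1\cup A_2$.
This would give
\[ m(A_1\cup A_2)\geq(|A_1|-1)+(|A_2|-1)+2=|A_1\cup A_2| , \]
contrary to Proposition~\ref{pTIGHT}.  So $A_0$ contains a vertex of
$U$, and $|M_0|\geq t+1$ by (\ref{eU}).  Also $|M_i|=|A_i|-1\geq t-1$
for $i=1,2$.  These three lower bounds add up to $|M|=3t-1$, so all are
equalities.  Hence $|A_0|=|A_1|=|A_2|=t$, and (iii) follows from
(\ref{eLIST}).

Writing $e=yz$, we likewise get $L(bz)=L(yc)=A_1$ from (a).  So $b$ and
$c$ are adjacent to all of $A_1$, and in the same way to all of $A_2$.
Thus $U\subseteq A_0$, and by (\ref{eU}) every vertex of $U$ fits all
$t+1$ edges of $M_0$.  By (b) we have $Q\subseteq M_0$, and then
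$Q=M_0$ by (\ref{eQ}).

We claim that $W_g\in\{A_1,A_2\}$ for every $g\in Q$.  By (b), $W_g$
omits a vertex of $U$, so no edge of $M_0$ is confined to it.  If $t=1$,
then $W_g$ is a one-element set other than $A_0=U$, as claimed.  If
$t\geq 2$, then $m(W_g)\geq 1$, so $W_g\supseteq A_i$ for $i=1$ or $2$.
By (c), $W_g$ is too small to contain $A_{3-i}$ as well.  Hence
$|W_g|-1=m(W_g)=|M_i|=t-1$, and $W_g=A_i$.

Now (d) gives $U=A_0$, which proves (i).  Let
$Q_i=\{g\in Q : W_g=A_i\}$, and consider $yz\in Q_i$.  A vertex of
$A_{3-i}$ is adjacent to $b$ and $c$, but by (a) it fits neither $bz$
nor $yc$.  So it misses both $z$ and $y$, which proves (ii). $\EOP$

\subsection{Proofs of Propositions}

\noindent{\bf Proof of Proposition~\ref{pW}.}  By Lemma~\ref{lHALL},
there is a nonempty set $W_e$ to which at least $|W_e|+1$ edges of
$M(e)$ are confined.  But $m(W_e)\leq|W_e|-1$, and only two edges of
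$M(e)$ are not in $M$.  So $W_e$ is tight, $bz$ and $yc$ are confined to
it, and $e$ is not.  This proves (a).  A vertex of $L(e)\setminus U$
fits $bz$ or $yc$ and so lies in $W_e$, which proves (b).

The bounds in (c) follow from (\ref{eLIST}) and (\ref{eSMALL}).  The
upper bound forces the two subsets $L(bz)$ and $L(yc)$ of $W_e$ to
intersect, and a common vertex fits $e$.

For (d), let $a\in A\setminus U$ and suppose, by symmetry, that
$a\sim b$.  By (\ref{eQ}), there is an edge $e=yz\in Q$ with $a\sim z$.
Then $a\in L(bz)\subseteq W_e$. $\EOP$

\medskip

\noindent{\bf Proof of Proposition~\ref{pDISJOINT}.}  Suppose that the
sets $W_e$ pairwise intersect.  By Proposition~\ref{pTIGHT}, the union
of one or more of them is always tight.  By (d), the union of all of
them has at least $2t$ vertices.  By (\ref{eSMALL}) it contains $U$, so
it is $A$.  Choose a minimal subfamily ${\cal F}$ that covers $A$.  By
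(c), $|{\cal F}|\geq 2$.

Let $W$ be the union of all members of ${\cal F}$ but one.  Choose a
vertex $a\in A\setminus W$ and a member $W_g\subseteq W$.  By
(\ref{eFIT}), $a$ fits at least $t$ edges of $M(g)$.  None of them is
confined to $W$, so by (a) they all belong to $M$.  Hence
$(|W|-1)+t\leq 3t-1$, that is, $|A\setminus W|\geq t$.  So every member
of ${\cal F}$ has at least $t$ vertices that lie in no other member.
Since some vertex lies in two members, $|{\cal F}|\,t<3t$.  Thus
${\cal F}$ has just two members, $W_e$ and $W_f$.

By (c),
\[ 1\leq|W_e\cap W_f|\leq 2(2t-1)-3t=t-2 . \]
So $t\geq 3$, and by Proposition~\ref{pTIGHT} the intersection is a
single vertex $v$.  No edge is confined to both sets, and
$m(W_e)+m(W_f)=|W_e|+|W_f|-2=N-1$.  Hence every edge of $M$ is confined
to one of them.  By (b), $e$ is confined to $W_f$ and $f$ is confined to
$W_e$.  Again by (b), the disjoint sets
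\[ L(e)\setminus\{v\}\subseteq W_f\setminus W_e \qquad\mbox{and}\qquad
   L(f)\setminus\{v\}\subseteq W_e\setminus W_f \]
both lie in $U$.  Therefore $2(t-1)\leq|U|\leq t$, contrary to
$t\geq 3$. $\EOP$

\section{Proof of Theorem~\ref{tMAIN}}
\label{sMAIN}

Suppose that $G$ cannot be covered with triangles.  Add edges between
different classes for as long as this remains true, and call the result
$G'$.  It satisfies the degree condition and is not complete tripartite.
Name the classes so that an edge is absent between $A$ and $B$.  Adding
that edge creates a cover, so $G'$ has a flexible matching by
Theorem~\ref{tFLEX}.  By Theorem~\ref{tRIGID}, $t$ is an odd integer and
$G'\cong\Gamma_3(t)$.  Deleting any edge of $\Gamma_3(t)$ violates the
degree condition, so $G=G'$. $\EOP$

\section{An Open Problem}

Magyar and Martin~\cite[Conjecture 5.1]{MM} proposed to reach small $N$
through a conjecture on triangle covers of blow-ups.  Our proof neither
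uses nor decides that conjecture.

For larger cliques, the analogue of Theorem~\ref{tMAIN} is the modified
Fischer conjecture; see~\cite{KM}.  Here $\Gamma_k$ is Catlin's
$k$-partite graph, in the notation of~\cite{MM}.
\begin{conjecture}
Let $G$ be a $k$-partite graph with classes of size $N$ in which every
vertex has at least $(1-1/k)N$ neighbors in every class other than its
own.  Then $G$ contains $N$ vertex-disjoint copies of $K_k$, unless $N$
is odd and divisible by $k$ and $G\cong\Gamma_k(N/k)$.
\end{conjecture}
For large $N$ this was proved by Martin and Szemer\'edi~\cite{MS} when
$k=4$ and by Keevash and Mycroft~\cite{KM} for every fixed $k$.
Flexibility makes sense for $N-1$ disjoint copies of $K_{k-1}$, and
Proposition~\ref{pTIGHT} carries over with $t=N/k$.  The count that gave
a unique source in Section~\ref{sFLEX} does not.  It would be
interesting to know whether the method can still give the case $k=4$ for
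every $N$.

\end{document}
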